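\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,mathrsfs,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\nnpar}[1]{\bigbreak\noindent{\scshape #1}}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\cha}{\widehat{CH}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\amap}{a}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}_{\mathrm{b}}}
\newcommand{\Eb}{E_{\mathrm{b}}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\llg}{\mathrm{ll}}
\newcommand{\con}{\mathrm{c}}
\newcommand{\cur}{\mathrm{cur}}
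\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}

\title{\bf Direct images of arithmetic Chow rings\\ with log-log forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{2}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
We construct an arithmetic Chow ring which receives the pre-log-log
rings of Burgos Gil, Kramer and K\"uhn, and which has direct images,
with a projection formula, for all proper morphisms that are flat on
the generic fiber. We show that flatness cannot be dropped. Passing to
the limit over all alterations, we then obtain a ring which is
covariant for all surjective morphisms of integral projective
arithmetic varieties. The analytic input is an estimate for integrals
along the fibers of a degenerating family, in any dimension and with
no loss in the order of growth. As an application, the Deligne pairing
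of good hermitian line bundles with vertical singularities is good on
a modification of the base.
\end{abstract}

\tableofcontents

\section{Introduction}

\nnpar{Background.}
The arithmetic Chow groups of H.~Gillet and C.~Soul\'e \cite{GS} form
a ring after tensoring with $\QQ$, and they have direct images for the
proper morphisms which are smooth on the generic fiber. Smoothness is
needed because the integral of a smooth form along the fibers of a
degenerating family is singular.

In \cite{BKK}, J.~I.~Burgos Gil, J.~Kramer and U.~K\"uhn attach
arithmetic Chow groups $\cha^{\ast}(X,\mathcal{C})$ to any suitable
complex of sheaves $\mathcal{C}$. Their principal example is the ring
$\cha^{\ast}(X,\DD_{\pre})_{\QQ}$, built from pre-log-log forms, which
contains the first Chern classes of the hermitian line bundles that
are good in the sense of D.~Mumford \cite{Mu}. For this ring they
construct only the direct image to the base scheme. Another of their
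examples, built from currents, is covariant for all proper morphisms
but has no product. The same is true of the covariant groups of
S.~Kawaguchi and A.~Moriwaki \cite{KM}. In the theory of Burgos Gil,
G.~Freixas i Montplet and R.~Li\c{t}canu \cite{BFL}, products are
defined under a condition on wave front sets, which excludes the
square of a class with singular curvature.

\nnpar{Motivation.}
One would like to have products and non-smooth direct images in the
same theory. Two expectations in this direction are recorded in
\cite{BKK}. The first, in \S7.5, is that log-log forms should be
useful for proper surjective morphisms which are not smooth. The
second, in \S6.1, is that growth conditions should give direct images
for smooth proper morphisms between varieties which are not
projective. We confirm both, and we determine the exact range of the
first.

\nnpar{Results.}
We let the singular divisor of a pre-log-log form lie on an arbitrary
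modification of the complex variety, and we ask only for continuity
away from this divisor. This gives a complex $\Db$ and a ring
$\cha^{\ast}(X,\Db)_{\QQ}$, which receives the rings
$\cha^{\ast}(X,\DD_{\pre})_{\QQ}$ for all normal crossing divisors.

Our main result, theorem \ref{thm:main}, says that every proper
morphism $f:X\to Y$ of relative dimension $e$ which is flat on the
generic fiber has a functorial direct image
\[
f_{\ast}:\cha^{p}(X,\Db)\longrightarrow\cha^{p-e}(Y,\Db),\qquad
f_{\ast}(\alpha\cdot f^{\ast}\beta)=f_{\ast}\alpha\cdot\beta .
\]
Theorem \ref{thm:fixed} controls where modifications are needed. For
instance, for smooth or semistable morphisms with vertical singular
divisor, the direct image exists on the groups
$\cha^{\ast}(X,\DD_{\pre})$ themselves.

The statement one would hope for, that all proper surjective morphisms
have a direct image compatible with that of currents, is false. For
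projective varieties such a direct image exists if and only if the
morphism is flat on the generic fiber (theorem \ref{thm:necessary}).
The obstruction is a loss of mass, which no choice of growth
conditions can repair. There is nevertheless a covariant theory for
all surjective morphisms, if the cycles too are allowed to lie on
alterations. Over $\mathbb{Z}$ we obtain in this way a ring
$\mathcal{R}(X)$ which contains the ring of Gillet and Soul\'e and has
inverse images, direct images and a projection formula for every
surjective morphism of integral projective arithmetic varieties
(theorem \ref{thm:birational}).

These results rest on theorem \ref{thm:estimate}. It implies that, for
any surjective morphism of complex projective manifolds, integration
along the fibers preserves log-log growth with the same exponent,
after one modification of the base over the degeneration locus.

\nnpar{Method and related work.}
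We use the abstract formalism of \cite{BKK} and the Poincar\'e lemma
for log-log forms of \cite{BKK2}. The estimate is proved by reduction
to families of curves, which are extended over the boundary after a
finite base change. This idea is borrowed from A.~J.~de Jong
\cite{dJ}. The morphisms for which no modification is needed are the
flat toroidal morphisms of D.~Abramovich and K.~Karu \cite{AK}; they
are complex analogues of the b-fibrations in R.~Melrose's push-forward
theorem \cite{Me}. We do not use the toroidalization theorem of
\cite{AK}, since it does not control the locus that is modified.

Asymptotic expansions of fiber integrals of smooth forms are due to
D.~Barlet \cite{Ba} over a curve and to S.~Takayama \cite{Ta} in
higher dimension. In a different direction, X.~Yuan and S.-W.~Zhang
\cite{YZ} construct Deligne pairings of adelic line bundles by
completion, and J.~Gao \cite{Ga} constructs by completion a ring of
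adelic cycles, whose divisors have continuous metrics.

\nnpar{Applications.}
Moriwaki \cite{Mo} proved that the Deligne pairing of smooth metrics
is continuous. Good metrics arising from the universal stable curve
were studied by S.~Wolpert \cite{Wo} and Freixas \cite{Fr}. Theorem
\ref{thm:deligne} shows that the Deligne pairing preserves goodness
along vertical divisors, up to a modification of the base, for every
flat morphism of projective manifolds.

\nnpar{Outline of the paper.}
Section \ref{sec:growth} introduces the norms which measure growth,
and section \ref{sec:fiber} proves the estimate. In section
\ref{sec:complex} we define the complexes and compare integration
along the fibers with the direct image in Deligne--Beilinson
cohomology. Section \ref{sec:chow} contains the results on arithmetic
Chow rings, and section \ref{sec:deligne} the application.

\section{Growth conditions}\label{sec:growth}

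\subsection{Pairs and weights}

\nnpar{Notations.}
A \emph{manifold} is a smooth, equidimensional, quasi-projective
variety, over $\mathbb{C}$ unless stated otherwise. Normal crossing
divisors are reduced and have smooth components over $\mathbb{C}$. A
\emph{modification} is a projective birational morphism. A morphism is
\emph{dominant} if each component of the source dominates a component
of the target. We write $u\prec v$ if $u\le Cv$ for a constant $C$,
and $u\asymp v$ if $u\prec v\prec u$.

We use resolution of singularities in the form which does not change
the locus where the variety is smooth and the given closed subset is a
normal crossing divisor \cite{Hi}, \cite{Sz}. We also use the following
way of eliminating indeterminacies.
\begin{enumerate}
\item[(E)] Let $\Omega'\subset\Omega\subset N$ be open subsets of a
variety, with $\Omega'$ dense in $\Omega$. A morphism from $\Omega'$
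to a projective variety extends to the preimage of $\Omega$ in a
blow-up of $N$ whose center lies in the closure of
$\Omega\setminus\Omega'$.
\end{enumerate}
For $\Omega=N$ this follows from \cite[I, 5.7.12]{RG}. In general one
takes the schematic closure of the center.

\nnpar{Pairs.}
A \emph{pair} $\ul{X}=(X,D_{X})$ is a manifold with a normal crossing
divisor. We put $X^{\circ}=X\setminus D_{X}$. A morphism of pairs is a
morphism $f:X\to Y$ with $f(X^{\circ})\subset Y^{\circ}$. A
\emph{compactification} of $\ul{X}$ is a projective manifold $\ov{X}$
containing $X$ such that $\ov{X}\setminus X$ and the \emph{boundary}
$\ov{X}\setminus X^{\circ}$ are normal crossing divisors. Every
morphism from $X$ to a projective variety extends to some
compactification. In particular, any two compactifications are
dominated by a third.

\nnpar{Weights.}
Let $U$ be a manifold and $\ov{U}$ a smooth projective completion. We
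choose a continuous function $\ell_{U}\ge3$ on $U$ such that, locally
on $\ov{U}$,
\[
\ell_{U}\asymp1+\big|\log\max\nolimits_{i}|h_{i}|\big|,
\]
where the $h_{i}$ are equations of $\ov{U}\setminus U$. We put
$\lambda_{U}=\log\ell_{U}$. By the Nullstellensatz, these functions do
not depend on the choices up to $\asymp$, and for a morphism
$f:U\to V$ we have
\begin{equation}\label{eq:weights}
f^{\ast}\ell_{V}\prec\ell_{U},\qquad\text{and}\quad
f^{\ast}\ell_{V}\asymp\ell_{U}\quad\text{if $f$ is proper.}
\end{equation}

\subsection{Norms of differential forms}

\nnpar{Local norms.}
Consider a small polydisc with coordinates $z_{1},\dots,z_{n}$ and
boundary $z_{1}\cdots z_{r}=0$. For $i\le r$ we put
\[
L_{i}=\log\frac{1}{|z_{i}|},\qquad
\xi_{i}=\frac{\dd z_{i}}{z_{i}L_{i}},\qquad
v_{i}=z_{i}\frac{\partial}{\partial z_{i}},
\]
and for $i>r$ we put $\xi_{i}=\dd z_{i}$ and
$v_{i}=\partial/\partial z_{i}$. For a form
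$\eta=\sum c_{IJ}\,\xi_{I}\wedge\bar{\xi}_{J}$ of class $C^{k}$ off the
boundary, we define the function
\[
|\eta|_{k}=\sum_{I,J}\ \sum_{|\alpha|+|\beta|\le k}
\big|v^{\alpha}\bar{v}^{\beta}c_{IJ}\big|.
\]
A \emph{Kummer cover} is a map
$\kappa(z)=(z_{1}^{N},\dots,z_{r}^{N},z_{r+1},\dots,z_{n})$.

\begin{lemma}\label{lem:norms}
The following estimates hold locally, with constants independent of
the forms.
\begin{enumerate}
\item[(i)] If $\varphi$ is a holomorphic map between such polydiscs
and the preimage of the boundary lies in the boundary, then
$|\varphi^{\ast}\eta|_{k}\prec\varphi^{\ast}|\eta|_{k}$. For a Kummer
cover, $|\kappa^{\ast}\eta|_{k}\asymp\kappa^{\ast}|\eta|_{k}$.
\item[(ii)] We have $|\eta\wedge\eta'|_{k}\prec|\eta|_{k}|\eta'|_{k}$.
\item[(iii)] The function $|\eta|_{k}$ is comparable to the sum of the
norms $|\cdot|_{0}$ of the iterated Lie derivatives of $\eta$, of order
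at most $k$, along the $v_{i}$ and $\bar{v}_{i}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ be the ring of functions $c$ for which all
$v^{\alpha}\bar{v}^{\beta}c$ are locally bounded on the polydisc. It
contains the smooth functions, $1/L_{j}$ and $z_{j}L_{j}$. Thus smooth
forms have their coefficients $c_{IJ}$ in $\mathcal{B}$.

We mark the objects on the target of $\varphi$ with a prime. A boundary
coordinate pulls back to
$\varphi^{\ast}z'_{i}=u\prod_{j\le r}z_{j}^{a_{j}}$ with $u$ a unit.
Hence $\varphi^{\ast}L'_{i}=\sum a_{j}L_{j}-\log|u|$ and
\[
\varphi^{\ast}\xi'_{i}=\sum_{j}\frac{a_{j}L_{j}}{\varphi^{\ast}L'_{i}}\,
\xi_{j}+\frac{1}{\varphi^{\ast}L'_{i}}\,\frac{\dd u}{u}.
\]
The fractions in front of $\xi_{j}$ and $\dd u/u$ are bounded, and the
derivatives of $L_{j}$ and $\varphi^{\ast}L'_{i}$ along the $v_{l}$ and
$\bar{v}_{l}$ are smooth. So the coefficients lie in $\mathcal{B}$. For
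the other coordinates, $\varphi^{\ast}\xi'_{i}$ is smooth. Moreover,
$v_{j}\varphi^{\ast}c=\sum_{i}h_{ij}\varphi^{\ast}v'_{i}c$ with
holomorphic functions $h_{ij}$. This gives the first part of (i). The
second part holds because $\kappa$ preserves the $\xi_{i}$ and
multiplies the $v_{i}$ by non-zero constants.

Statement (ii) is the Leibniz rule. Statement (iii) follows by
induction on $k$, since the Lie derivatives in question multiply each
$\xi_{j}$ and $\bar{\xi}_{j}$ by an element of $\mathcal{B}$.
\end{proof}

\nnpar{Global norms.}
On a compactification $\ov{X}$ of a pair, a partition of unity glues
the local norms to a function $|\eta|_{\ov{X},k}$ on $X^{\circ}$, well
defined up to $\asymp$. A smooth form $\eta$ has \emph{Poincar\'e
growth} if $|\eta|_{\ov{X},0}\prec1$, and it is \emph{good} if this
holds for $\eta$ and $\dd\eta$. It is \emph{pre-log-log} if the four
forms
\begin{equation}\label{eq:four}
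\eta,\quad\partial\eta,\quad\bar{\partial}\eta,\quad
\partial\bar{\partial}\eta
\end{equation}
satisfy $|\cdot|_{\ov{X},0}\prec\lambda_{X^{\circ}}^{M}$ for some $M$.
It is \emph{log-log} if they satisfy such a bound for
$|\cdot|_{\ov{X},k}$ for every $k$, with $M$ depending on $k$. These
are the notions of \cite{Mu}, \cite{BKK} and \cite{BKK2}.

\nnpar{Currents.}
Let $(X,D)$ be a pair and $B$ a union of components of $D$. As in
\cite[\S5.5]{BKK}, let $\mathscr{D}_{X/B}$ be the sheaf of currents
which are tested only against the forms whose pull-back to every
component of $B$ vanishes. Derivatives of continuous forms are always
taken in the sense of distributions.

\begin{lemma}\label{lem:currents}
Assume that $\eta$ and $\partial\eta$ are continuous on $X\setminus D$
and that, locally on $X$, they satisfy
$|\cdot|_{0}\prec(\ell_{X\setminus B}\lambda_{X\setminus D})^{M}$.
Then they define sections of $\mathscr{D}_{X/B}$ by absolutely
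convergent integrals, and $\partial[\eta]=[\partial\eta]$. The same
holds for $\bar{\partial}$.
\end{lemma}
\begin{proof}
If $z_{i}=0$ is a component of $B$, a test form $\psi$ satisfies
$|\psi|_{0}\prec|z_{i}|L_{i}$, and so does $\partial\psi$. Hence the
products of these forms with $\eta$ or $\partial\eta$ have norm
$\prec\lambda_{X\setminus D}^{M}$. They are integrable, because
\begin{equation}\label{eq:integral}
\int_{3}^{\infty}(\log L)^{M}L^{-2}\,\dd L<\infty.
\end{equation}
Let $\chi$ be a smooth function on $\mathbb{R}$ with compact support,
equal to $1$ near $0$. The cut-off functions
$\chi_{\varepsilon}=\chi(\varepsilon\sum\log L_{i})$ vanish near $D$,
tend to $1$, and satisfy $|\dd\chi_{\varepsilon}|_{0}\prec\varepsilon$.
We test against $\chi_{\varepsilon}\psi$ and let $\varepsilon$ tend to
zero.
\end{proof}

\section{Integration along the fibers}\label{sec:fiber}

\subsection{The main estimate}

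\nnpar{Flat toroidal morphisms.}
The \emph{strata} of a pair are the connected components of the sets of
points which lie on exactly a given collection of components of the
divisor. A morphism of pairs maps each stratum into a stratum.

\begin{definition}
A morphism of pairs is \emph{flat toroidal} if the induced maps between
strata are submersions, and the strata of codimension one are mapped to
strata of codimension at most one.
\end{definition}

This class is stable under composition. To describe it locally, let
$x\in X$. Let $t_{1},\dots,t_{r}$ be equations of the components of
$D_{Y}$ through $f(x)$, completed by functions $y_{l}$ to a regular
system of parameters. Let $z_{j}$, $j\in J$, be equations of the
components of $D_{X}$ through $x$. By the second condition,
\begin{equation}\label{eq:local}
f^{\ast}t_{i}=u_{i}\prod_{j\in J_{i}}z_{j}^{a_{j}},
\end{equation}
with units $u_{i}$, integers $a_{j}\ge1$ and disjoint non-empty subsets
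$J_{i}\subset J$. By the first condition, the $z_{j}$ and the
$f^{\ast}y_{l}$ can be completed by functions $s_{m}$ to a regular
system of parameters at $x$. In the analytic topology the units can be
absorbed into the $z_{j}$. Thus $f$ is flat, and over $Y^{\circ}$ the
pair $\ul{X}$ is locally a product.

If $e$ is the relative dimension, we write
\[
f_{\#}\eta=\frac{1}{(2\pi i)^{e}}\int_{f}\eta
\]
for the integral along the fibers of $X^{\circ}\to Y^{\circ}$.

\nnpar{Statement.}
We are interested in proper morphisms, but the proof needs a version
with supports. Semialgebraic sets are understood in the real sense.

\begin{theorem}\label{thm:estimate}
Let $f:\ul{X}\to\ul{Y}$ be flat toroidal, and let $K\subset X$ be a
closed semialgebraic subset which is proper over $Y$. For every
compactification $\ov{X}$ of $\ul{X}$ there is a compactification
$\ov{Y}$ of $\ul{Y}$ with the following property. Let $k,M\ge0$, let
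$\mu$ be a positive continuous function on $Y^{\circ}$, and let $\eta$
be a form of class $C^{k}$ on $X^{\circ}$ which vanishes outside $K$.
Then
\[
|\eta|_{\ov{X},k}\prec\lambda_{X^{\circ}}^{M}\,f^{\ast}\mu
\quad\Longrightarrow\quad
|f_{\#}\eta|_{\ov{Y},k}\prec\lambda_{Y^{\circ}}^{M}\,\mu .
\]
\end{theorem}

Under this hypothesis on $\eta$, the integral $f_{\#}\eta$ converges
absolutely and is of class $C^{k}$. This follows from the local product
structure, \eqref{eq:integral} and dominated convergence. Over
$Y^{\circ}$ it is the direct image of the current $[\eta]$. By lemma
\ref{lem:currents}, $f_{\#}$ therefore commutes with $\partial$ and
$\bar{\partial}$ whenever the derivative in question is continuous and
satisfies a bound of the same kind. The content of the theorem is the
behavior at the boundary of $\ov{Y}$.

\subsection{Proof of the estimate}

We call a flat toroidal morphism \emph{admissible} if the theorem holds
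for it, for all $K$ and $\ov{X}$. By lemma \ref{lem:norms}, we may
always replace $\ov{X}$ and $\ov{Y}$ by compactifications which dominate
them. We may also assume that $X$ and $Y$ are connected.

\nnpar{Formal reductions.}
\begin{lemma}\label{lem:formal}
A composition of admissible morphisms is admissible. A flat toroidal
morphism is admissible if its restrictions to the members of a Zariski
open covering of the source are admissible.
\end{lemma}
\begin{proof}
Let $f:\ul{X}\to\ul{Y}$ and $g:\ul{Y}\to\ul{Z}$ be admissible, and let
$K$ be proper over $Z$. Then $K$ is proper over $Y$, and $f(K)$ is
closed, semialgebraic and proper over $Z$. We apply the theorem to $f$
with the weight $g^{\ast}\mu$, then to $g$ with the weight $\mu$, and use
Fubini's theorem.

Now let $X=\bigcup X_{i}$ be a finite covering, and let $W_{i}$ be the
closure of $X\setminus X_{i}$ in $\ov{X}$. Blowing up the sum of their
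ideals does not change $X$, so we may assume that
$\bigcap W_{i}=\emptyset$. Choose a smooth partition of unity
$(\chi_{i})$ on $\ov{X}$ with $\chi_{i}$ supported in a compact
semialgebraic set $K_{i}\subset\ov{X}\setminus W_{i}$. The set
$K\cap K_{i}$ lies in $X_{i}$ and is proper over $Y$. We apply the
theorem to $\chi_{i}\eta$ on a compactification of
$(X_{i},D_{X}\cap X_{i})$ which maps to $\ov{X}$, and add the results.
\end{proof}

\nnpar{Quasi-finite morphisms.}
\begin{lemma}\label{lem:finite}
A flat toroidal morphism of relative dimension zero is admissible. In
particular, so is an open immersion with $D_{X}=D_{Y}\cap X$.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, $f$ is quasi-finite, $X^{\circ}=f^{-1}(Y^{\circ})$,
and $X^{\circ}\to Y^{\circ}$ is \'etale. Thus $X$ is open in the
normalization $N$ of $Y$ in the function field of $X$. Let $d$ be the
degree of $N$ over $Y$. Choose a projective completion $\ov{N}$ of $N$,
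put $B=\ov{N}\setminus N$, and let $W$ and $\ov{K}$ be the closures of
$N\setminus X$ and $K$.

We first separate $W$ from $\ov{K}$. Since $K$ is proper over $Y$, it is
closed in $N$, so $\ov{K}\cap W\subset B$. For an ideal sheaf $I$, let
$|I|$ denote the maximum of the absolute values of local generators.
The \L ojasiewicz inequality \cite[2.6.7]{BCR} gives an integer $\nu$
such that $|I_{B}|^{\nu}\prec|I_{W}|$ on $\ov{K}$. Blow up
$I_{B}^{\nu}+I_{W}$; this does not change $N$. On the blow-up, $I_{W}$
is the product of the exceptional ideal and an ideal $I'$ with
\[
|I'|\asymp|I_{W}|\big/\max\big(|I_{W}|,|I_{B}|^{\nu}\big).
\]
This function vanishes on $N\setminus X$ and is bounded away from zero
on $K$. So we may assume that $\ov{K}\cap W=\emptyset$. By (E), after
one more blow-up with center in $B$, there are an open set
$\Omega\supset\ov{K}$ with $\Omega\cap N=X$ and a morphism
$\varphi:\Omega\to\ov{X}$ extending the identity of $X$.

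Since $Y$ is normal, the fibers of $N\to Y$, counted with
multiplicities, define a morphism $Y\to\mathrm{Sym}^{d}\ov{N}$. Choose
$\ov{Y}$ so that this morphism extends. Then the closure $\Gamma$ of $N$
in $\ov{N}\times\ov{Y}$ is finite over $\ov{Y}$, and it is equal to $N$
over $Y$.

Let $\Delta$ be a small polydisc around a point of $\ov{Y}$, and put
$\Delta^{\circ}=\Delta\cap Y^{\circ}$. Its preimage in $\Gamma$ is a
disjoint union of small neighborhoods of the points of the central
fiber. Each of them either misses $K$ or maps into $\Omega$. Over
$\Delta^{\circ}$, a neighborhood of the second kind lies in $X^{\circ}$,
so it is an unramified covering of degree at most $d$. This covering
becomes trivial on the Kummer cover $\kappa:\Delta'\to\Delta$ of order
$d!$. Its sections are bounded, and hence extend holomorphically to
$\Delta'$. Composing them with $\varphi$, we get holomorphic maps
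$\varphi_{j}:\Delta'\to\ov{X}$ which send $\kappa^{-1}(\Delta^{\circ})$
to $X^{\circ}$, and
\[
\kappa^{\ast}f_{\#}\eta=\sum_{j}\varphi_{j}^{\ast}\eta.
\]
Since $\varphi_{j}^{\ast}\lambda_{X^{\circ}}\prec
\kappa^{\ast}\lambda_{Y^{\circ}}$, lemma \ref{lem:norms} (i) gives the
estimate near the center of $\Delta$. We conclude by the compactness of
$\ov{Y}$.
\end{proof}

\nnpar{Families of rational curves.}
\begin{lemma}\label{lem:curves}
Let $f$ be flat toroidal and projective, with connected nodal curves of
genus zero as fibers. Assume that $D_{X}$ is the union of
$f^{-1}(D_{Y})$ and $m\le1$ sections. Then $f$ is admissible.
\end{lemma}
\begin{proof}
\emph{Extension of the family.} Embed $\ov{X}$ in $\mathbb{P}^{N}$. The
fibers of $f$ form a family of $m$-pointed stable maps to
$\mathbb{P}^{N}$ of some degree $d$. The moduli stack
$\ov{\mathcal{M}}_{0,m}(\mathbb{P}^{N},d)$ has a projective coarse space,
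and locally over this space it is a quotient $[W/G]$ by a finite group
\cite{FP}. Choose $\ov{Y}$ so that the morphism from $Y$ to the coarse
space extends.

Consider a small polydisc around a point of $\ov{Y}$, mapping to $W/G$.
Off the boundary, the family gives a $G$-torsor with an equivariant map
to $W$. On a Kummer cover $\kappa:\Delta\to\ov{Y}$ of the polydisc the
torsor becomes trivial. This yields a map from the complement
$\Delta^{\circ}$ of the boundary to $W$. It extends to $\Delta$, because
$W\to W/G$ is finite. We obtain a proper family $p:C\to\Delta$ of
$m$-pointed nodal curves and a holomorphic map
$\varphi:C\to\mathbb{P}^{N}$, which over $\Delta^{\circ}$ are pulled back
from $X$. Let $C^{\circ}$ be $p^{-1}(\Delta^{\circ})$ without the marked
section. It is dense and maps to $X^{\circ}$, so
$\varphi(C)\subset\ov{X}$. We have
\[
\kappa^{\ast}f_{\#}\eta=p_{\#}\varphi^{\ast}\eta,
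\]
and by lemma \ref{lem:norms} (i) it suffices to estimate this form.

\emph{Charts.} Let $s_{1}\cdots s_{r}=0$ be the boundary of $\Delta$.
Since $p$ is smooth over $\Delta^{\circ}$, each point of the central
fiber has a neighborhood of one of the following kinds:
\begin{enumerate}
\item[(a)] a polydisc with coordinates $(s,x)$ and boundary
$s_{1}\cdots s_{r}=0$;
\item[(b)] a polydisc with coordinates $(s,x)$ and boundary
$s_{1}\cdots s_{r}x=0$;
\item[(c)] the hypersurface $xy=s_{1}^{a_{1}}\cdots s_{r}^{a_{r}}$ in a
polydisc with coordinates $(s,x,y)$ and boundary
$s_{1}\cdots s_{r}xy=0$.
\end{enumerate}
In each case $C^{\circ}$ is the complement of the boundary.

In case (c), $\varphi$ extends to the ambient polydisc in such a way
that the complement of the boundary maps to $X^{\circ}$. Indeed, the
hypersurface is a germ of a normal toric variety times a polydisc. The
pull-back of a boundary coordinate of $\ov{X}$ generates the ideal of a
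toric divisor. This ideal is generated by monomials in
$s_{1},\dots,s_{r},x,y$, and being principal, by one of them. So the
pull-back is a unit times a monomial. It remains to extend these units,
and the other coordinates of $\varphi$, holomorphically.

Shrink $\Delta$ and use a partition of unity. By lemma \ref{lem:norms},
we are reduced to integrating a form $\beta$ on one of the three
polydiscs, with compact support in the directions $x,y$, which satisfies
\[
|\beta|_{k}\prec\varphi^{\ast}\lambda_{X^{\circ}}^{M}\cdot
p^{\ast}\kappa^{\ast}\mu\qquad\text{along }C^{\circ}.
\]

\emph{The estimate for $k=0$.} Put
$\lambda=\log(3+\sum_{i\le r}L_{i})\asymp\kappa^{\ast}\lambda_{Y^{\circ}}$.
In case (a) we have $\varphi^{\ast}\lambda_{X^{\circ}}\prec\lambda$, and
the fibers have bounded area. In case (b) we have
$\varphi^{\ast}\lambda_{X^{\circ}}\prec\lambda\log L_{x}$, and we use
\eqref{eq:integral}. In both cases
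$|p_{\#}\beta|_{0}\prec\lambda^{M}\kappa^{\ast}\mu$.

In case (c) we have $L_{x}+L_{y}=\sum a_{i}L_{i}$ on $C^{\circ}$, so again
$\varphi^{\ast}\lambda_{X^{\circ}}\prec\lambda$. Cut each fiber into the
parts $L_{x}\le L_{y}$ and $L_{y}\le L_{x}$. On the first part we use
$(s,x)$ as coordinates. There
\[
\xi_{y}=\sum_{i}\frac{a_{i}L_{i}}{L_{y}}\,\xi_{i}
-\frac{L_{x}}{L_{y}}\,\xi_{x},
\]
and the coefficients are at most $2$ in absolute value. Thus the
coefficients of $\beta|_{C^{\circ}}$ in the frame built from the
$\xi_{i}$ and $\xi_{x}$ are $\prec|\beta|_{0}$. The integral of
$|\xi_{x}\wedge\bar{\xi}_{x}|$ over the whole punctured disc is finite,
so this part contributes $\prec\lambda^{M}\kappa^{\ast}\mu$. The second
part is symmetric.

\emph{Derivatives.} The vector field $v_{i}$ of $\Delta$ lifts to $v_{i}$
in cases (a) and (b). In case (c) it lifts to $v_{i}+a_{i}v_{y}$, where
$a_{i}=0$ for $i>r$, and this field is tangent to $C$. In the coordinates
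$(s,x)$, these lifts are derivatives with $x$ fixed. Differentiating
under the integral sign, we see that an iterated Lie derivative of
$p_{\#}\beta$ is the integral of the corresponding Lie derivative of
$\beta$. Lemma \ref{lem:norms} (iii) now reduces the general case to the
case $k=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:estimate}]
By lemmas \ref{lem:formal} and \ref{lem:finite}, we may replace $X$ and
$Y$ by Zariski neighborhoods of points $x$ and $f(x)$. With the notations
of \eqref{eq:local}, we may assume that
$(t_{1},\dots,t_{r}):Y\to\mathbb{A}^{r}$ is smooth and that $D_{Y}$ is
given by $t_{1}\cdots t_{r}=0$. Let $q$ be the number of the functions
$s_{m}$, and consider the pair
\[
P=\Big\{(y,w,s)\in Y\times\mathbb{A}^{J}\times\mathbb{A}^{q}\ \Big|\
\prod_{j\in J_{i}}w_{j}=t_{i}(y)\text{ for all }i\Big\},\quad
D_{P}=\Big\{\prod_{j\in J}w_{j}=0\Big\}.
\]
We define $g:X\to P$ by $f$, the functions $s_{m}$, and the following
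functions $w_{j}$. If $j$ lies in no $J_{i}$, put $a_{j}=1$. Put
$w_{j}=u_{i}z_{j}^{a_{j}}$ for one index $j$ in each $J_{i}$, and
$w_{j}=z_{j}^{a_{j}}$ for all other indices. In suitable analytic
coordinates at $x$, the map $g$ raises the boundary coordinates to
powers and keeps the others. Hence it is flat toroidal of relative
dimension zero near $x$. The locus where this fails is constructible,
so it holds on a Zariski neighborhood of $x$. There $g$ is admissible by
lemma \ref{lem:finite}.

The projection $P\to Y$ is a composition of morphisms of two kinds. The
first is $Y'\times\mathbb{A}^{1}\to Y'$, where the zero section may be
added to the divisor. The second is
$\{ww'=t\}\subset Y'\times\mathbb{A}^{2}\to Y'$, where $t$ defines a
smooth divisor contained in $D_{Y'}$. Their sources are open in
$Y'\times\mathbb{P}^{1}$ and in the conic bundle
$\{ww'=tw''^{2}\}\subset Y'\times\mathbb{P}^{2}$, respectively. So they
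are admissible by lemmas \ref{lem:finite} and \ref{lem:curves}, and
lemma \ref{lem:formal} completes the proof.
\end{proof}

\subsection{Surjective morphisms of projective manifolds}

\begin{corollary}\label{cor:surjective}
Let $f:X\to Y$ be a surjective morphism of connected projective
manifolds, and $D$ a normal crossing divisor of $X$. Let $V\subset Y$ be
a dense open set over which all strata of $(X,D)$ are smooth. There is a
modification $Y'\to Y$, which is an isomorphism over $V$, such that $Y'$
is smooth, $Y'\setminus V$ is a normal crossing divisor, and
\[
|\eta|_{X,k}\prec\lambda_{X\setminus D}^{M}\quad\Longrightarrow\quad
|f_{\#}\eta|_{Y',k}\prec\lambda_{V}^{M}
\]
for all $k$, $M$ and $\eta$. In particular, $f_{\#}$ maps log-log forms to
log-log forms. If no component of $D$ dominates $Y$, it also preserves
Poincar\'e growth, good forms and pre-log-log forms.
\end{corollary}
\begin{proof}
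Apply theorem \ref{thm:estimate} to
$(f^{-1}(V),D\cap f^{-1}(V))\to(V,\emptyset)$, with a compactification
which maps to $X$.
\end{proof}

Such a set $V$ always exists, by generic smoothness. If $f$ is flat
toroidal for some divisor $D_{Y}$, theorem \ref{thm:estimate} gives the
estimate on $Y$ itself. In general a modification is needed, even for
flat morphisms.

\begin{example}
The morphism $f(t,u,v)=(t,y)=(t,u^{2}+tv)$ is flat, and it is smooth off
the divisor $t=0$. Let
$\eta=\chi\,\dd u\wedge\dd\bar{u}\wedge\dd v\wedge\dd\bar{v}$, where
$\chi\ge0$ is smooth with compact support and equals $1$ on the unit
polydisc. Up to a constant, the coefficient of $\dd y\wedge\dd\bar{y}$ in
$f_{\#}\eta$ at the point $(t,0)$ is
\[
|t|^{-2}\int\chi(t,u,-u^{2}/t)\,|\dd u\wedge\dd\bar{u}|\succ|t|^{-1}.
\]
So $f_{\#}\eta$ does not even have logarithmic growth along $t=0$.
\end{example}

\section{Covariant $\DD_{\log}$-algebras}\label{sec:complex}

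\subsection{The complexes}

\nnpar{The abstract formalism.}
We recall what we use from \cite[\S\S3--5]{BKK}. To a Dolbeault algebra
$E$ one attaches, by an exact functor, its Deligne complex
$\DD(E,\ast)$, whose product is graded commutative and
pseudo-associative. On a real manifold one takes the invariants of
complex conjugation. Forms with logarithmic singularities at infinity
give the complex $\DD_{\log}$, which computes real Deligne--Beilinson
cohomology $H_{\DD}$.

A \emph{$\DD_{\log}$-complex} is a graded complex $\mathcal{C}$ of Zariski
presheaves for which the sequences
\[
0\to\mathcal{C}(U_{1}\cup U_{2})\to\mathcal{C}(U_{1})\oplus
\mathcal{C}(U_{2})\to\mathcal{C}(U_{1}\cap U_{2})\to0
\]
are exact, together with a morphism
$\mathfrak{c}:\DD_{\log}\to\mathcal{C}$. The exactness is called the
Mayer--Vietoris principle, and it implies that the presheaves are
sheaves.

Let $f:X\to Y$ be proper of relative dimension $e$. A \emph{covariant
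$f$-morphism} is a morphism of complexes of sheaves
$f_{\#}:f_{\ast}\mathcal{C}_{X}\to\mathcal{C}_{Y}(-e)[-2e]$ such that
\begin{equation}\label{eq:gysin}
f_{\#}\mathfrak{c}(a)=\mathfrak{c}(f_{!}a)
\end{equation}
for all open $U\subset Y$, all closed $W\subset U$ and all
$a\in H^{n}_{\DD,f^{-1}(W)}(f^{-1}(U),\mathbb{R}(p))$. Here $f_{!}$ is the
direct image in Deligne--Beilinson cohomology, and the equality is in
the cohomology of $\mathcal{C}_{Y}$ on $U$ with support in $W$.

\nnpar{Singularity data.}
Let $X$ be a real or complex manifold. A \emph{singularity datum}
$\Theta=(D,S)$ consists of nowhere dense closed subsets $S\subset D$ of
$X$ such that $D\setminus S$ is a normal crossing divisor of
$X\setminus S$. Forms will be singular along $D$, and modifications will
be allowed over $S$. For an open set $U\subset X$ we consider the pair
$\ul{U}=(U\setminus S,(D\cap U)\setminus S)$, so that
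$U^{\circ}=U\setminus D$.

\begin{definition}
Let $E_{\con,\Theta}(U)$ be the space of forms $\eta$ on $U^{\circ}$ for
which the four forms \eqref{eq:four} are continuous and satisfy
\begin{equation}\label{eq:mixed}
|\cdot|_{\ov{U},k}\prec(\ell_{U}\lambda_{U^{\circ}})^{M}
\end{equation}
with $k=0$, for some compactification $\ov{U}$ of $\ul{U}$ and some $M$.
Let $E_{\pre,\Theta}(U)$ be the subspace of smooth forms. Let
$E_{\llg,\Theta}(U)$ be the subspace of smooth forms for which, on one
compactification, \eqref{eq:mixed} holds for every $k$, with $M$
depending on $k$. Finally, we put
\[
\Eb(U)=\varinjlim_{S}E_{\con,(S,S)}(U).
\]
The associated Deligne complexes are denoted by $\DD_{\con,\Theta}$,
$\DD_{\pre,\Theta}$, $\DD_{\llg,\Theta}$ and $\Db$.
\end{definition}

These are presheaves of Dolbeault algebras, and
\[
E_{\llg,\Theta}\subset E_{\pre,\Theta}\subset E_{\con,\Theta}\subset\Eb .
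\]
The first three have inverse images for the morphisms with
$f^{-1}(D_{Y})\subset D_{X}$ and $f^{-1}(S_{Y})\subset S_{X}$, and $\Eb$
has inverse images for all dominant morphisms. This follows from lemma
\ref{lem:norms} and \eqref{eq:weights}. For continuous forms, the Leibniz
rule and the compatibility of $\partial$ and $\bar{\partial}$ with inverse
images follow by regularization, which approximates the four forms
\eqref{eq:four} locally uniformly.

If $S=\emptyset$, condition \eqref{eq:mixed} means logarithmic growth at
infinity and log-log growth along $D$. Hence $E_{\pre,\Theta}$ and
$E_{\llg,\Theta}$ then consist of the mixed forms of \cite[\S7.4]{BKK} and
of \cite{BKK2}, respectively. By the next proposition, no
sheafification is needed.

\begin{proposition}\label{prop:complex}
The complexes $\DD_{\llg,\Theta}$, $\DD_{\pre,\Theta}$,
$\DD_{\con,\Theta}$ and $\Db$ are commutative and pseudo-associative
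$\DD_{\log}$-algebras.
\end{proposition}
\begin{proof}
Let $E$ be one of the first three presheaves, and let $U=U_{1}\cup U_{2}$.
Choose a smooth projective completion of $U$ in which the closures
$W_{i}$ of $U\setminus U_{i}$ are disjoint. On it, choose a smooth
partition of unity $\chi_{1}+\chi_{2}=1$, with $\chi_{i}$ supported in a
compact semialgebraic set $K_{i}$ disjoint from $W_{i}$.

Let $V\subset U$ be open and $\eta\in E(V\cap U_{i})$. On $K_{i}$ we have
$\ell_{V\cap U_{i}}\asymp\ell_{V}$. Apply lemma \ref{lem:finite} to the
open immersion $\ul{V\cap U_{i}}\to\ul{V}$, with the support
$K_{i}\cap(V\setminus S)$ and the weight $\mu=\ell_{V}^{M}$. It shows that
the extension by zero of $\chi_{i}\eta$ lies in $E(V)$.

Taking $V=U$, we see that compatible sections over $U_{1}$ and $U_{2}$
glue. Taking $V=U_{3-i}$, we see that a section
$\eta=\chi_{1}\eta+\chi_{2}\eta$ over $U_{1}\cap U_{2}$ is a sum of
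sections over $U_{2}$ and $U_{1}$. This is the Mayer--Vietoris principle.
It passes to direct limits, to Deligne complexes and to invariants.

A form with logarithmic singularities on a compactification of $U$ lies
in $E_{\llg,\Theta}(U)$. Since $E_{\llg,\Theta}$ is a sheaf, we obtain the
morphism of algebras $\mathfrak{c}$.
\end{proof}

\nnpar{Resolutions.}
A \emph{resolution of $\Theta$} is a modification
$\pi:\widetilde{X}\to X$ which is an isomorphism off $S$, such that
$\widetilde{X}$ is smooth and $\widetilde{D}=\pi^{-1}(D)$ is a normal
crossing divisor.

\begin{lemma}\label{lem:models}
For $\star\in\{\llg,\pre,\con\}$, the space $E_{\star,\Theta}(U)$ is the
directed union of the spaces
$E_{\star,(\widetilde{D},\emptyset)}(\pi^{-1}(U))$ over all resolutions
of $\Theta$.
\end{lemma}
\begin{proof}
The weights agree by \eqref{eq:weights}. Every compactification of
$(\pi^{-1}(U),\widetilde{D})$ is dominated by one of $\ul{U}$. Conversely,
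let $\ov{U}$ be a compactification of $\ul{U}$. By (E), there is a
resolution such that $U\setminus S\to\ov{U}$ extends to $\pi^{-1}(U)$, and
hence to a compactification of $(\pi^{-1}(U),\widetilde{D})$. Now apply
lemma \ref{lem:norms} (i).
\end{proof}

We will need the Poincar\'e lemma of \cite[theorem 2.42]{BKK2}. It says
that the inclusion of $\Omega^{\ast}(\log B)$ into the sheaf of forms
which are log along $B$ and log-log along $D$ is a filtered
quasi-isomorphism for the Hodge filtration. Consequently,
\begin{equation}\label{eq:poincare}
\DD_{\log}(U,p)\longrightarrow\DD_{\llg,(D,\emptyset)}(U,p)
\quad\text{is a quasi-isomorphism for all $U$ and $p$.}
\end{equation}
We need no information on the cohomology of the larger complexes.

\subsection{Covariance}

\nnpar{Direct images of forms.}
A proper morphism $f:X\to Y$ is \emph{adapted} to singularity data
$\Theta_{X}$ and $\Theta_{Y}$ if $S_{X}=f^{-1}(S_{Y})$ and $f$ induces a
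flat toroidal morphism $\ul{X}\to\ul{Y}$. Every proper dominant morphism
is adapted to some data: take for $D_{Y}=S_{Y}$ the set of critical
values, and for $D_{X}=S_{X}$ its preimage.

\begin{proposition}\label{prop:push}
Let $f$ be proper and dominant, of relative dimension $e$. Integration
along the fibers defines a morphism of complexes of sheaves
\[
f_{\#}:f_{\ast}\Db\longrightarrow\Db(-e)[-2e].
\]
If $f$ is adapted, it does so for $\DD_{\llg,\Theta}$ and
$\DD_{\con,\Theta}$, and if moreover $D_{X}=f^{-1}(D_{Y})$, for
$\DD_{\pre,\Theta}$. These morphisms are compatible with composition and
satisfy the projection formula.
\end{proposition}
\begin{proof}
Let $f$ be adapted and $U\subset Y$ open. The morphism
$\ul{f^{-1}(U)}\to\ul{U}$ is proper and flat toroidal, and
$\ell_{f^{-1}(U)}\asymp f^{\ast}\ell_{U}$. We apply theorem
\ref{thm:estimate}, with $\mu=\ell_{U}^{M}$, to the four forms
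\eqref{eq:four}, and recall that $f_{\#}$ commutes with $\partial$ and
$\bar{\partial}$. This proves the claim for $E_{\con,\Theta}$ and
$E_{\llg,\Theta}$. If $D_{X}=f^{-1}(D_{Y})$, then $X^{\circ}\to Y^{\circ}$
is smooth and proper, so $f_{\#}$ preserves smoothness.

By lemma \ref{lem:models}, a section of $\Eb$ over $f^{-1}(U)$ comes from
a pair $(\widetilde{X},\widetilde{D})$, where $\widetilde{X}$ is a
modification of $X$. Let $\tilde{f}:\widetilde{X}\to Y$ be the induced
morphism. Off a nowhere dense closed set $S\subset Y$, all strata of this
pair are smooth over $Y$. So $\tilde{f}$ is adapted to the data
$(\widetilde{D}\cup\tilde{f}^{-1}(S),\tilde{f}^{-1}(S))$ and $(S,S)$, and
the first case applies. The result does not depend on the choices, since
they change a general fiber only by a set of measure zero.

The last assertion follows from Fubini's theorem and from the identity
$f_{\#}(f^{\ast}\eta'\wedge\eta)=\eta'\wedge f_{\#}\eta$.
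\end{proof}

\nnpar{Comparison with the cohomological direct image.}
Flatness enters only in condition \eqref{eq:gysin}. For later use we
prove this condition in a slightly more general form.

\begin{proposition}\label{prop:gysin}
Let $f:X\to Y$ be proper and dominant, of relative dimension $e$. Let
$r:X\to X_{0}$ be a morphism of manifolds such that the fibers over $Y$ of
$\Gamma=(r,f)(X)\subset X_{0}\times Y$ have dimension at most $e$. Let
$Z\subset X_{0}$ and $W\subset Y$ be closed, with
$r^{-1}(Z)\subset f^{-1}(W)$. Then \eqref{eq:gysin} holds for
$a=r^{\ast}a_{0}$, for every $a_{0}\in H^{n}_{\DD,Z}(X_{0},\mathbb{R}(p))$
and each of the morphisms $f_{\#}$ of proposition \ref{prop:push}.

In particular, if $f$ is flat, these are covariant $f$-morphisms.
\end{proposition}
\begin{proof}
The last assertion is the case $r=\mathrm{id}$, applied over the open
subsets of $Y$. For the first, we may work over $\mathbb{C}$ and assume
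that $X$ and $Y$ are connected. Since $\mathfrak{c}$ factors through
$\DD_{\llg,\Theta}$, it is enough to treat this complex, for data to
which $f$ is adapted.

\emph{Step 1: base change.} Let $\pi:Y'\to Y$ and $\rho:X'\to X$ be
modifications by manifolds, and let $f':X'\to Y'$ satisfy
$\pi f'=f\rho$. We claim that
\begin{equation}\label{eq:basechange}
\pi^{\ast}f_{!}a=f'_{!}\rho^{\ast}a .
\end{equation}
Put $\gamma=(r,f)_{\ast}[X]$ and $\gamma'=(r\rho,f')_{\ast}[X']$. Let
$\ov{X}_{0}$ be a smooth projective completion of $X_{0}$. The set
$\Gamma$ is closed in $\ov{X}_{0}\times Y$, so excision and the projection
formula give
\[
f_{!}a=\mathrm{pr}_{2!}\big(\mathrm{pr}_{1}^{\ast}a_{0}\cup
\cl(\gamma)\big),
\]
where $\mathrm{pr}_{2}:\ov{X}_{0}\times Y\to Y$ is the projection. The
same formula with $\gamma'$ gives $f'_{!}\rho^{\ast}a$. The direct image
for a product projection commutes with base change. So it suffices to
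show that $(\mathrm{id}\times\pi)^{\ast}\cl(\gamma)=\cl(\gamma')$, with
support in the preimage of $\Gamma$. This is clear over the open set
where $\pi$ is an isomorphism. The rest of the preimage of $\Gamma$ has
dimension at most $\dim Y-1+e<\dim X$, so by purity it can be removed.
This proves \eqref{eq:basechange}.

\emph{Step 2: the class of the fiber integral.} Represent $a$ by a
relative cocycle $(\eta,g)$ of forms with logarithmic singularities at
infinity, on $X$ and on $X\setminus f^{-1}(W)$. If $W=Y$, the second
entries are to be omitted from now on. By proposition \ref{prop:push}
and lemma \ref{lem:models}, there is a resolution
$\pi_{0}:\widetilde{Y}\to Y$ of $\Theta_{Y}$ such that
$(f_{\#}\eta,f_{\#}g)$ is a relative cocycle of
$\DD_{\llg,(\widetilde{D},\emptyset)}$. By \eqref{eq:poincare}, it is
cohomologous in this complex to a logarithmic cocycle $(\eta_{1},g_{1})$.
Let $b$ be the Deligne--Beilinson class of the latter, with support in
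$\pi_{0}^{-1}(W)$.

It suffices to show that $b=\pi_{0}^{\ast}f_{!}a$. We may check this after
pull-back by a modification $\tau:Y'\to\widetilde{Y}$, because
$\tau_{!}\tau^{\ast}=\mathrm{id}$.

\emph{Step 3: passage to currents.} Choose $Y'$ and a smooth projective
completion $\ov{Y}{}'$ which dominates the compactifications on which the
finitely many forms of step 2 are defined. Put
$B=\ov{Y}{}'\setminus Y'$, and let $B_{W}$ be the union of $B$ and the
preimage of $W$. We may assume that $B$, $B_{W}$ and their unions with the
preimage of $D_{Y}$ are normal crossing divisors. Choose
$X'\subset\ov{X}{}'$ in the same way, with a morphism
$f':\ov{X}{}'\to\ov{Y}{}'$.

By Poincar\'e duality \cite[\S5.5]{BKK}, the Deligne--Beilinson cohomology
of $Y'$ with support over $W$ is computed from the simple complex of
$\mathscr{D}_{\ov{Y}{}'/B}\to\mathscr{D}_{\ov{Y}{}'/B_{W}}$, by sending a
logarithmic form to its current. The same holds on $X'$, and $f'_{!}$ is
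induced by the direct image of currents. By lemma \ref{lem:currents}, the
map to currents extends to a morphism of complexes on mixed forms. Hence
$\tau^{\ast}b$ is represented by $([f_{\#}\eta],[f_{\#}g])$. By Fubini's
theorem, this pair is the direct image of
$([\rho^{\ast}\eta],[\rho^{\ast}g])$. Together with
\eqref{eq:basechange}, this gives
\[
\tau^{\ast}b=f'_{!}\rho^{\ast}a=\tau^{\ast}\pi_{0}^{\ast}f_{!}a .
\qedhere
\]
\end{proof}

\section{Direct images of arithmetic Chow rings}\label{sec:chow}

\subsection{Morphisms which are flat on the generic fiber}

Let $A$ be an arithmetic ring with fraction field $F$. An
\emph{arithmetic variety} is a regular, equidimensional scheme, flat and
quasi-projective over $A$. A $\DD_{\log}$-complex $\mathcal{C}$ on the
associated real manifold $X_{\mathbb{R}}$ defines groups
$\cha^{p}(X,\mathcal{C})$. As in \cite[\S4.2]{BKK}, $\zeta$ is the map
to the Chow group, $\omega$ is the curvature map, and $\amap$ sends
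$\mathcal{C}^{2p-1}(X,p)$ onto the kernel of $\zeta$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] $\cha^{\ast}(X,\Db)_{\QQ}$ is a commutative and associative
$\QQ$-algebra with unit, contravariant for dominant morphisms. For every
normal crossing divisor of $X_{\mathbb{R}}$, it receives a ring
homomorphism from $\cha^{\ast}(X,\DD_{\pre})_{\QQ}$.
\item[(ii)] Let $f:X\to Y$ be a proper morphism of arithmetic varieties,
of relative dimension $e$, such that $f_{F}$ is flat. Then there is a
direct image
\[
f_{\ast}:\cha^{p}(X,\Db)\longrightarrow\cha^{p-e}(Y,\Db)
\]
with $\zeta f_{\ast}=f_{\ast}\zeta$, $\omega f_{\ast}=f_{\#}\omega$ and
$f_{\ast}\amap=\amap f_{\#}$. It satisfies
$(g\circ f)_{\ast}=g_{\ast}\circ f_{\ast}$ and, after tensoring with
$\QQ$,
\[
f_{\ast}(\alpha\cdot f^{\ast}\beta)=f_{\ast}\alpha\cdot\beta .
\]
\item[(iii)] For varieties with projective generic fiber, there are
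homomorphisms to the covariant groups $\cha^{\ast}(X,\DD_{\cur})$ of
\cite[\S6.2]{BKK} which commute with direct images. Moreover, the
Gillet--Soul\'e group $\cha^{\ast}(X,\DD_{\log})$ injects into
$\cha^{\ast}(X,\Db)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[\S\S4.3, 4.4]{BKK}, a commutative and pseudo-associative
$\DD_{\log}$-algebra gives such a ring, and multiplicative inverse images
of complexes give ring homomorphisms. So (i) follows from proposition
\ref{prop:complex}.

By \cite[\S4.5]{BKK}, a covariant $f$-morphism gives the direct image
$(z,\mathfrak{g})\mapsto(f_{\ast}z,f_{\#}\mathfrak{g})$, which satisfies
the three identities. Functoriality and the projection formula are
inherited from the complexes. So (ii) follows from propositions
\ref{prop:push} and \ref{prop:gysin}.

The complex $\DD_{\cur}$ is built from the currents on open sets $U$ which
extend to $X$. By lemmas \ref{lem:models} and \ref{lem:currents}, a form
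in $\Eb(U)$ defines an extendable current on a modification of $U$, which
we push forward to $U$. This gives a morphism of $\DD_{\log}$-complexes
$\Db\to\DD_{\cur}$. It commutes with $f_{\#}$ by Fubini's theorem.
Finally, the composition
$\cha^{\ast}(X,\DD_{\log})\to\cha^{\ast}(X,\DD_{\cur})$ is injective by
\cite[\S6.2]{BKK}.
\end{proof}

For the structural morphism of a projective arithmetic variety, $f_{\#}$
is integration. Hence the homomorphism in (i) preserves the arithmetic
intersection numbers of \cite[\S7.7]{BKK}.

\nnpar{Fixed singularities.}
Propositions \ref{prop:complex}, \ref{prop:push} and \ref{prop:gysin}
also cover the complexes attached to singularity data. So the same proof
gives the following refinement.

\begin{theorem}\label{thm:fixed}
Let $f$ be as in theorem \ref{thm:main} (ii), and assume that
$f_{\mathbb{R}}$ is adapted to $\Theta_{X}$ and $\Theta_{Y}$. Then the
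conclusions of (ii) hold for $\DD_{\llg,\Theta}$ and $\DD_{\con,\Theta}$.
If $D_{X}=f_{\mathbb{R}}^{-1}(D_{Y})$, they hold for $\DD_{\pre,\Theta}$.

In particular, if $f$ is proper,
$f_{\mathbb{R}}:(X_{\mathbb{R}},D_{X})\to(Y_{\mathbb{R}},D_{Y})$ is flat
toroidal and $D_{X}=f_{\mathbb{R}}^{-1}(D_{Y})$, there is a functorial
direct image
\[
f_{\ast}:\cha^{p}(X,\DD_{\pre})\longrightarrow\cha^{p-e}(Y,\DD_{\pre})
\]
between the groups of \cite{BKK}, and it satisfies the projection
formula. \hfill$\square$
\end{theorem}

The last case includes semistable morphisms, and morphisms to a curve
whose singular fibers have normal crossing support. With
$D_{Y}=\emptyset$, it includes all proper morphisms of quasi-projective
arithmetic varieties which are smooth on the generic fiber.

\subsection{Flatness is necessary}

\nnpar{Loss of mass.}
In this subsection, Fubini--Study forms are normalized to represent the
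hyperplane class, and $f_{\ast}$ also denotes the usual direct image of
currents.

\begin{proposition}\label{prop:mass}
Let $f:X\to Y$ be a dominant morphism of projective manifolds, of relative
dimension $e$, with $Y$ connected of dimension $n$. Let $\theta$ and $h$ be
Fubini--Study forms on $X$ and $Y$. Put $T=f_{\ast}\theta^{e+1}$, and let
$V\subset Y$ be the open set over which $f$ is smooth. Assume that $f$ is
not flat, and let $s$ be the codimension of the set of points of $Y$ whose
fiber has dimension greater than $e$. Then
\[
\int_{V}T^{s}\wedge h^{n-s}<\{T\}^{s}\cdot\{h\}^{n-s},
\]
where the braces denote cohomology classes on $Y$.
\end{proposition}
\begin{proof}
We use the Chow forms of the fibers. Let $P$ be the space of
$(e+1)$-tuples $H=(H_{0},\dots,H_{e})$ of hyperplanes in the projective
space containing $X$, with its invariant probability measure. The direct
image of the incidence variety in $X\times P$ is a divisor on $Y\times P$.
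It is defined by a section
$\Phi=\sum_{\nu}\Phi_{\nu}\otimes\sigma_{\nu}$ of a line bundle
$\mathcal{M}\boxtimes\mathcal{N}$, where $(\sigma_{\nu})$ is a basis of
$H^{0}(P,\mathcal{N})$.

Let $I$ be the ideal sheaf on $Y$ defined by the $\Phi_{\nu}$. It vanishes
at $y$ exactly when any $e+1$ hyperplanes have a common point on
$f^{-1}(y)$, that is, when $\dim f^{-1}(y)>e$. Such points exist, because
an equidimensional morphism of manifolds is flat.

Choose smooth metrics on $\mathcal{M}$ and $\mathcal{N}$. The formulas of
Crofton and of Poincar\'e--Lelong give
\[
T=\int_{P}[\dv\Phi(\cdot,H)]\,\dd H
=c_{1}(\ov{\mathcal{M}})+\dd\dd^{c}\int_{P}\log\|\Phi(\cdot,H)\|^{2}\,\dd H .
\]
The function $\sigma\mapsto\int_{P}\log\|\sigma(H)\|^{2}\,\dd H$ is bounded
on the unit sphere of $H^{0}(P,\mathcal{N})$. So the potential above
differs from $\log\sum\|\Phi_{\nu}\|^{2}$ by a bounded function.

Let $\pi:Y'\to Y$ be a smooth modification with
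$I\mathcal{O}_{Y'}=\mathcal{O}(-\Xi)$. Then $\pi^{\ast}T-[\Xi]$ is a closed
positive current with bounded local potentials. Its powers are defined
and put no mass on proper subvarieties \cite{BT}. Hence
\[
\int_{V}T^{s}\wedge h^{n-s}
=(\pi^{\ast}\mathcal{M}-\Xi)^{s}\cdot\pi^{\ast}\{h\}^{n-s}.
\]
For $0<j<s$ we have $\pi_{\ast}\Xi^{j}=0$ by dimension. Moreover,
$\pi_{\ast}(-\Xi)^{s}=-\sum m_{i}[Z_{i}]$, where the $Z_{i}$ are the
components of codimension $s$ of the zero set of $I$, and the $m_{i}>0$ are
their Samuel multiplicities \cite[\S4.3]{Fu}. So the integral equals
$\{T\}^{s}\cdot\{h\}^{n-s}-\sum m_{i}\deg Z_{i}$.
\end{proof}

\begin{theorem}\label{thm:necessary}
Let $f:X\to Y$ be a morphism of projective arithmetic varieties. The
following conditions are equivalent.
\begin{enumerate}
\item[(i)] The morphism $f_{F}$ is flat.
\item[(ii)] For every $\alpha\in\cha^{\ast}(X,\DD_{\log})$ there is a class
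$\beta\in\cha^{\ast}(Y,\Db)_{\QQ}$ such that the current $[\omega(\beta)]$
is the direct image of $[\omega(\alpha)]$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:main} shows that (i) implies (ii). Assume (ii), and take
for $\alpha$ the powers of the first arithmetic Chern class of
$\mathcal{O}(1)$ with a Fubini--Study metric. Then all the currents
$f_{\ast}\theta^{j}$ are given by integrable forms.

Suppose that a component $X_{1}$ of the complex variety does not dominate
a component of the target. For $j=\dim X_{1}-\dim f(X_{1})$, the positive
current $f_{\ast}\theta^{j}$ has non-zero mass on $f(X_{1})$, which is
impossible. So $f$ is dominant.

Now take $j=e+1$. The class $\beta$ is the sum of a class from
$\cha^{1}(Y,\DD_{\log})_{\QQ}$ and a class in the image of $\amap$. Hence
$T=T_{0}+\dd\dd^{c}u$, with $T_{0}$ smooth and closed and $u\in\Eb(Y)$. It
follows that $T^{s}-T_{0}^{s}$ is exact in $\Eb(Y)$ for every $s$. Since the
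map from $\Eb$ to currents is a morphism of complexes, we obtain
$\int T^{s}\wedge h^{n-s}=\{T\}^{s}\cdot\{h\}^{n-s}$ on each component of
the complex variety. By proposition \ref{prop:mass}, $f_{F}$ is flat.
\end{proof}

Proposition \ref{prop:mass} does not mention growth conditions. It
excludes non-flat direct images in every theory whose curvature forms
are integrable forms on $Y$, with pointwise products that represent the
cup products.

\subsection{A ring which is covariant for all surjective morphisms}

The mass lost in proposition \ref{prop:mass} is accounted for by cycles on
a modification of $Y$. We now add such cycles to the ring. In this
subsection $A=\mathbb{Z}$, arithmetic varieties are integral and
projective, and we write $R(X)=\cha^{\ast}(X,\Db)_{\QQ}$. An
\emph{alteration} is a projective, surjective, generically finite morphism
of integral schemes. By \cite{dJ}, every integral projective scheme which
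is flat over $\mathbb{Z}$ has a regular alteration.

\nnpar{Equidimensional correspondences.}
An \emph{equidimensional correspondence} from $X$ to $Y$ is an integral
projective scheme $\Gamma$, not necessarily regular, with surjective
morphisms $r:\Gamma\to X$ and $q:\Gamma\to Y$ such that the fibers of $q$
have dimension at most $e=\dim\Gamma-\dim Y$.

Choose a regular alteration $X'\to\Gamma$, of degree $d$, with induced
morphisms $r'$ and $q'$. By the moving lemma, a class of codimension $p$ in
$R(X)$ has a representative $(z,\mathfrak{g})$ such that
$r'^{-1}(\supp z)$ has codimension $p$ on the generic fiber. We put
\begin{equation}\label{eq:corr}
\Gamma_{\ast}(z,\mathfrak{g})=\frac{1}{d}
\big(q'_{\ast}r'^{\ast}z,\ q'_{\#}r'^{\#}\mathfrak{g}\big).
\end{equation}
Here $r'^{\#}$ is the inverse image of Green objects. As in
\cite[\S4.4]{BKK}, cycles are taken modulo rational equivalence in the
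closed fibers.

\begin{lemma}\label{lem:corr}
Formula \eqref{eq:corr} defines a map $\Gamma_{\ast}:R(X)\to R(Y)$ which does
not depend on $X'$ and has the following properties.
\begin{enumerate}
\item[(i)] If $h:X\to X_{0}$ is surjective, $\Gamma_{\ast}h^{\ast}$ is the map
attached to $(\Gamma,hr,q)$. If $\Gamma'\to\Gamma$ is an alteration of degree
$d'$ between equidimensional correspondences, then
$\Gamma'_{\ast}=d'\,\Gamma_{\ast}$.
\item[(ii)] If $\Lambda$ is an equidimensional correspondence from $Y$ to
$Z$, then $\Lambda_{\ast}\Gamma_{\ast}=\sum_{i}(\Pi_{i})_{\ast}$, where the
$\Pi_{i}$ are the components of $\Gamma\times_{Y}\Lambda$ which dominate
$\Lambda$.
\item[(iii)] If $h:X\to Y_{1}$ and $g:Y\to Y_{1}$ are surjective and $hr=gq$,
then $\Gamma_{\ast}(\alpha\cdot h^{\ast}\beta)
=\Gamma_{\ast}\alpha\cdot g^{\ast}\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $X'$ in $X\times Y$ has fibers of dimension at most $e$ over
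$Y$. So proposition \ref{prop:gysin} applies to $q'$ and $r'$. With
$a_{0}=\cl(z)$, it says that \eqref{eq:corr} is an arithmetic cycle.

Two representatives as above differ by $(\dv u,\mathfrak{g}(u))$ for a
$K_{1}$-chain $u$. Let $Q$ be the union of the supports of their cycles,
and put $U=Y\setminus q'(r'^{-1}(Q))$. By \cite[\S\S1.4, 1.5]{BKK}, the
$K_{1}$-chain $u'=q'_{\ast}r'^{\ast}u$ has divisor $q'_{\ast}r'^{\ast}\dv u$,
and its class over $U$ is $q'_{!}r'^{\ast}\cl(u)$. Proposition
\ref{prop:gysin}, applied over $U$ with $X_{0}=X\setminus Q$ and
$a_{0}=\cl(u)$, gives $\mathfrak{g}(u')=q'_{\#}r'^{\#}\mathfrak{g}(u)$. Hence
\eqref{eq:corr} respects rational equivalence.

On the generic fiber we can put the cycles in general position with
respect to any finite set of morphisms. So the remaining assertions can
be checked separately on forms and on Chow groups with supports. On
forms, $\Gamma_{\ast}$ is pull-back to $\Gamma$ followed by integration along
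the general fibers of $q$. There the assertions follow from the change of
variables formula, Fubini's theorem and the projection formula. On Chow
groups, the independence of $X'$ and the properties (i) and (iii) follow
from functoriality and the projection formula for regular schemes.

It remains to check (ii) on cycles. The localized Chern characters of the
structure sheaves of the components of $z$ give a bivariant class $c$,
supported on $\supp z$, with $z=c\cap[X]$ \cite[\S\S18.1, 20.1]{Fu}. It
commutes with proper direct images and with Gysin maps. Therefore the
cycle in \eqref{eq:corr} is $q_{\ast}(c\cap[\Gamma])$.

Let $Y'\to\Lambda$ be a regular alteration, and let $g:Y'\to Y$ be the induced
morphism. Then $g^{\ast}q_{\ast}(c\cap[\Gamma])$ is the direct image of
$c\cap g^{!}[\Gamma]$. The class $g^{!}[\Gamma]$ on $\Gamma\times_{Y}Y'$ has
dimension $\dim Y'+e$. The components which do not dominate $Y'$ have
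smaller dimension, and the fiber over the generic point of $Y'$ is reduced.
So $g^{!}[\Gamma]$ is the sum of the dominating components. Its direct image
on $\Gamma\times_{Y}\Lambda$ is $\deg(Y'/\Lambda)\sum[\Pi_{i}]$. Pushing
forward to $Z$ and dividing by this degree gives (ii).
\end{proof}

\nnpar{The limit over all alterations.}
Fix an algebraic closure of the function field $\QQ(X)$, with Galois group
$G_{X}$. The regular alterations $X_{1}\to X$, with $\QQ(X_{1})$ embedded in
this closure over $\QQ(X)$, form a directed system on which $G_{X}$ acts. We
define the ring
\[
\mathcal{R}(X)=\Big(\varinjlim_{X_{1}}R(X_{1})\Big)^{G_{X}} .
\]

\begin{theorem}\label{thm:birational}
Every surjective morphism $f:X\to Y$ of integral projective arithmetic
varieties over $\mathbb{Z}$ induces a ring homomorphism
$f^{\ast}:\mathcal{R}(Y)\to\mathcal{R}(X)$ and a direct image
$f_{\ast}:\mathcal{R}(X)\to\mathcal{R}(Y)$. Both are functorial, and
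\[
f_{\ast}(\alpha\cdot f^{\ast}\beta)=f_{\ast}\alpha\cdot\beta .
\]
The natural ring homomorphism $R(X)\to\mathcal{R}(X)$ commutes with inverse
images, and with direct images for flat morphisms. It is injective on the
Gillet--Soul\'e ring $\cha^{\ast}(X,\DD_{\log})_{\QQ}$.
\end{theorem}
\begin{proof}
An embedding of the algebraic closures over $\QQ(Y)$ gives a homomorphism
between the direct limits, which is equivariant for $G_{X}\to G_{Y}$. On the
invariants it does not depend on the embedding. This defines $f^{\ast}$.

Let $\alpha\in\mathcal{R}(X)$ be represented by $\alpha_{1}\in R(X_{1})$. By
the flattening theorem \cite[I, 5.2.2]{RG}, for all sufficiently large
regular alterations $Y'\to Y$, the components $\Gamma$ of $X_{1}\times_{Y}Y'$
which dominate $Y'$ are equidimensional correspondences from $X_{1}$ to $Y'$.
We define $f_{\ast}\alpha$ as the class of
\begin{equation}\label{eq:birpush}
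\frac{1}{\deg(X_{1}/X)}\sum_{\Gamma}\Gamma_{\ast}\alpha_{1}\in R(Y').
\end{equation}
The inverse image by an alteration $Y''\to Y'$ is the map attached to the
correspondence $Y''$ from $Y'$ to $Y''$. So lemma \ref{lem:corr} (ii) shows
that the class of \eqref{eq:birpush} does not depend on $Y'$. The formula
does not involve the embedding of $\QQ(Y')$, so this class is
$G_{Y}$-invariant.

If $X_{2}\to X_{1}$ is an alteration, the dominating components of
$X_{2}\times_{Y}Y'$ cover each $\Gamma$ with total degree $\deg(X_{2}/X_{1})$.
By lemma \ref{lem:corr} (i), the class does not depend on $X_{1}$ either. If
$f$ is flat and $\alpha$ comes from $R(X)$, we can take $X_{1}=X$ and $Y'=Y$,
and we recover theorem \ref{thm:main}.

Let $g:Y\to Z$ be surjective, and let $Z'\to Z$ be sufficiently large. By
lemma \ref{lem:corr} (ii), $g_{\ast}f_{\ast}\alpha$ is given by the components
of $X_{1}\times_{Y}Y'\times_{Z}Z'$ which dominate $X_{1}$, with the factor
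$1/(\deg(X_{1}/X)\deg(Y'/Y))$. These cover each dominating component of
$X_{1}\times_{Z}Z'$ with total degree $\deg(Y'/Y)$. By lemma \ref{lem:corr}
(i), we get $g_{\ast}f_{\ast}=(g\circ f)_{\ast}$.

For the projection formula, represent $\beta$ by $\beta_{1}\in R(Y_{1})$, and
choose $X_{1}$ with a $Y$-morphism $h:X_{1}\to Y_{1}$. Choose $Y'$ so large
that all embeddings $\sigma$ of $\QQ(Y_{1})$ in the algebraic closure are
induced by $Y$-morphisms $g_{\sigma}:Y'\to Y_{1}$. Since $\beta$ is invariant,
we may also assume that the classes $g_{\sigma}^{\ast}\beta_{1}$ are all equal.
On each $\Gamma$ we have $hr=g_{\sigma}q$ for some $\sigma$, and lemma
\ref{lem:corr} (iii) gives the formula.

Finally, let $\alpha\in\cha^{\ast}(X,\DD_{\log})_{\QQ}$ vanish in
$\mathcal{R}(X)$. Then $\rho^{\ast}\alpha=0$ in $R(X_{1})$ for some regular
alteration $\rho:X_{1}\to X$. By the projection formula for the covariant
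groups \cite[\S6.2]{BKK}, we have
$\deg(\rho)\,\alpha=\rho_{\ast}\rho^{\ast}\alpha=0$ in
$\cha^{\ast}(X,\DD_{\cur})_{\QQ}$. Hence $\alpha=0$.
\end{proof}

\section{Application to the Deligne pairing}\label{sec:deligne}

Let $(X,D)$ be a projective pair and $\mathcal{L}$ a line bundle on $X$. A
smooth metric on $\mathcal{L}|_{X\setminus D}$ is \emph{good} if, for every
local frame $\sigma$, we have locally
$|\log\|\sigma\||\prec\lambda_{X\setminus D}$, and the forms
$\partial\log\|\sigma\|$ and $\partial\bar{\partial}\log\|\sigma\|$ have
Poincar\'e growth \cite{Mu}, \cite[\S7.3]{BKK}. These conditions prescribe
the exponents $M=1$ and $M=0$, so it matters here that theorem
\ref{thm:estimate} does not increase the exponent.

\begin{theorem}\label{thm:deligne}
Let $f:X\to Y$ be a flat morphism of connected complex projective
manifolds, of relative dimension $e$. Let $D$ be a normal crossing divisor
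of $X$, no component of which dominates $Y$. Let $V$ and $\pi:Y'\to Y$ be as
in corollary \ref{cor:surjective}. If
$\ov{\mathcal{L}}_{0},\dots,\ov{\mathcal{L}}_{e}$ are good along $D$, then the
Deligne metric over $V$ is a good metric on
$\pi^{\ast}\langle\mathcal{L}_{0},\dots,\mathcal{L}_{e}\rangle$ along
$Y'\setminus V$.
\end{theorem}
\begin{proof}
Over $V$ the morphism and the metrics are smooth, so the curvature formula
and the change of metric formula of \cite{El} apply. Let $u$ be the
logarithm of the norm of a local frame on $Y'$.

Assume first that the metrics are smooth on $X$. Then $u$ is continuous by
\cite{Mo}, and hence locally bounded. The form $\partial\bar{\partial}u$ is a
constant multiple of
$f_{\#}(c_{1}(\ov{\mathcal{L}}_{0})\wedge\dots\wedge
c_{1}(\ov{\mathcal{L}}_{e}))$. It has Poincar\'e growth by corollary
\ref{cor:surjective} with $M=0$. So the Laplacian of $u$ for the Poincar\'e
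metric of a punctured polydisc is bounded. This metric is homogeneous on
the universal covering. The interior gradient estimate for the Poisson
equation, on balls of a fixed radius, therefore shows that $\dd u$ has
Poincar\'e growth.

In general, let $\varphi_{i}$ be the logarithm of the quotient of the given
metric on $\mathcal{L}_{i}$ by a smooth one. Then
$|\varphi_{i}|\prec\lambda_{X\setminus D}$, while $\partial\varphi_{i}$ and
$\partial\bar{\partial}\varphi_{i}$ have Poincar\'e growth. Changing the
metrics one at a time adds to $u$ constant multiples of the functions
$f_{\#}(\varphi_{i}\Omega_{i})$. Here $\Omega_{i}$ is a product of $e$ first
Chern forms of smooth or good metrics, so it is closed and has Poincar\'e
growth. We apply corollary \ref{cor:surjective} with $M=1$ to
$\varphi_{i}\Omega_{i}$, and with $M=0$ to
$\partial\varphi_{i}\wedge\Omega_{i}$ and
$\partial\bar{\partial}\varphi_{i}\wedge\Omega_{i}$. This gives the three
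required bounds.
\end{proof}

\end{document}
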